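\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\qed}{\hfill$\square$}
\newcommand{\head}[1]{\medskip{\bf #1}}

\begin{document}

\begin{center}
{\LARGE\bf Non-unimodal codimension 3 level $h$-vectors\\[4pt]
without generic forms}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip\noindent
ABSTRACT. The integral of a non-zero square is positive. From this fact and
linear algebra alone we obtain Zanello's results that
$(1,3,6,10,15,21,28,27,27,28)$ is a level $h$-vector, and that a level
$h$-vector of codimension 3 can have any prescribed number of maxima.\\
For the mere existence of a non-unimodal example we need even less: a
comparison of a quadratic function with a linear one.

\bigskip\bigskip

Level $h$-vectors of codimension 3 need not be unimodal. This was discovered
by Zanello ([Za], Theorem 3), in answer to [GHMS], Question 4.4. The purpose
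of this note is to give a short, self-contained proof of his theorem,
including its sharper forms.

We begin by fixing the terminology. Let $R=k[x,y,z]$, where, as in [Za], the
field $k$ has characteristic zero. Let $A=R/I=\bigoplus_{i=0}^eA_i$ be a graded
artinian algebra with $A_e\neq0$. Its {\it $h$-vector} is $(h_0,\dots,h_e)$,
where $h_i=\dim_kA_i$, its {\it codimension} is $h_1$, and its {\it socle
degree} is $e$. We call $A$, and also its $h$-vector, {\it level} (of {\it
type} $h_e$) if no non-zero element of degree less than $e$ is annihilated by
all of $x,y,z$. The $h$-vector is {\it non-unimodal} if $h_i>h_j<h_l$ for some
$i<j<l$.

We will use two counts. There are $\binom{i+2}{2}$ monomials of degree $i$,
and, for $i\geq1$, exactly $(i+1)+i+(i-1)=3i$ of them are not divisible by
$z^3$.

\medskip
Zanello proved that
$$H=(1,3,6,10,15,21,28,27,27,28)$$
is level ([Za], Example 2), and that there are examples with exactly $N$ maxima
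for every $N$ ([Za], Remark 5, iii)). Refining an idea of Iarrobino, he added a
generic form to the inverse system of a truncated Gorenstein algebra. The
argument relies on Stanley's classification of codimension 3 Gorenstein
$h$-vectors ([St], Theorem 4.2) and on Iarrobino's theorem on the derivatives
of a generic form ([Ia], Theorem 4.8 A). Later, Migliore ([Mi], Theorem 4.3)
found non-unimodal examples coming from points in ${\mathbb P}^3$, and Weiss
([We]) established examples of type 5.

The simplest earlier proof of non-unimodality that we know of is due to Boij
and Zanello ([BZ], Example 5.1). They take the monomials of degree 12 not
divisible by the cube of a fixed variable, add one more monomial, and count its
derivatives of orders 1, 2 and 3, checking that all of them are new. Monomial
examples with any number of maxima were then built in [BMMNZ], Chapter 3. No
monomial algebra can yield $H$, however: by a theorem of Boyle ([Bo]; see
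[MNZ], Section 2), monomial level algebras of codimension 3 and socle degree at
most 9 have unimodal $h$-vectors.

\medskip
We keep Zanello's plan of adding one generator to a level algebra whose
$h$-vector grows slowly, and, following [BZ] and [BMMNZ], we take the latter
algebra to be monomial. The simplification is that we never examine how the
derivatives of the new generator meet those of the old ones.

Example 1 is a variant of the example of [BZ] in which the higher order counts
and the disjointness check are no longer needed. Since that proof was already
short, the saving is modest, and it costs a larger socle degree. The main gain
is Lemma 3, where one inequality takes the place of Iarrobino's theorem and
yields both $H$ and the examples with $N$ maxima. The fact behind it, that
integration gives positive definite moment (or catalecticant) matrices, is
classical; see [Re] and, in the context of Gorenstein ideals, [Bl]. None of the
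results quoted above is used in our proofs.

\head{Example 1.} Fix $n\geq15$. Let $X$ consist of $(xyz)^n$ and the $9n$
monomials of degree $3n$ not divisible by $z^3$. Let $A$ be the quotient of $R$
by the monomials that divide no member of $X$. The divisors of the members of
$X$ form a basis of $A$, and $A$ is level, because a divisor of degree less
than $3n$ is still a divisor after multiplication by a suitable variable.

Now, $(xyz)^n$ is divisible by every monomial of degree $n$, but by only three
monomials of degree $3n-1$. Therefore
$$h_n=\binom{n+2}{2}>9n,\qquad h_{3n-1}\leq3(3n-1)+3=9n,\qquad h_{3n}=9n+1.$$

This proves, in fact over any field:

\head{Theorem 2} (Zanello). {\it Some level algebra of codimension 3 has a
non-unimodal $h$-vector.}

\medskip
To obtain $H$ itself, we replace the monomial $(xyz)^n$ by an integral. Let
$\int:R\to k$ be the $k$-linear map defined by
$$\int x^ay^bz^c=\frac{1}{(a+1)(b+1)(c+1)}.$$
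On polynomials with rational coefficients, this is integration over the cube
$[0,1]^3$.

\head{Lemma 3.} {\it Let $J\subset R$ be an ideal generated by monomials in $y$
and $z$, with $z^d\in J$, and let $e\geq d\geq1$. Then there is a level algebra
$R/I$ of socle degree $e$ such that
$$h_i=\dim_k(R/J)_i+\binom{e-i+2}{2}\qquad\mbox{for }\ \frac{e+d}{2}\leq i\leq e.$$}

{\bf Proof.} Define an ideal $I$ by $I_i=R_i$ for $i>e$, and
$$I_i=\Big\{f\in J_i\ \Big|\ \int fg=0\ \mbox{ for all }g\in R_{e-i}\Big\}
\qquad\mbox{for }i\leq e.$$
Suppose that $f\in R_i$, with $i<e$, and that $xf,yf,zf\in I$. Then $f\in J$,
since $x$ is not a zero divisor modulo $J$. Also, $\int$ vanishes on
$fR_1R_{e-i-1}=fR_{e-i}$. Thus $f\in I$, and $R/I$ is level.

The number $h_i-\dim_k(R/J)_i=\dim_kJ_i/I_i$ is the rank of the pairing
$(f,g)\mapsto\int fg$ on $J_i\times R_{e-i}$. Its matrix in the monomial bases
is rational, so we may compute the rank with $k={\mathbb Q}$. If $2i-e\geq d$
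and $0\neq g\in R_{e-i}$, then $f=z^{2i-e}g$ lies in $J_i$, and
$$\int fg=\int z^{2i-e}g^2>0.$$
Hence the rank is $\dim_kR_{e-i}=\binom{e-i+2}{2}$. In particular $h_e>0$.\qed

\head{Example 4.} Take $J=(z^3)$, $d=3$ and $e=9$. Lemma 3 gives
$$(h_6,h_7,h_8,h_9)=(18,21,24,27)+(10,6,3,1)=(28,27,27,28).$$
Since $28=\dim_kR_6$, the ideal $I$ is zero in degree 6, and therefore in all
lower degrees. So the $h$-vector of $R/I$ is
$H=(1,3,6,10,15,21,28,27,27,28)$.

\medskip
The same computation produces any number of maxima, Example 4 being the case
$N=2$. (For $N=1$, take $(1,3)$.)

\head{Theorem 5.} {\it Let $N\geq2$, $m=3(N-1)$ and $t=\binom{2m+2}{2}$. Then
$$(1,3,6,\dots,t,\ \ t-1,t-1,t,\ \ \dots,\ \ t-1,t-1,t),$$
where $h_i=\binom{i+2}{2}$ for $i\leq2m$ and the block $t-1,t-1,t$ occurs $N-1$
times, is a level $h$-vector. It has codimension 3 and exactly $N$ maxima.}

\medskip
{\bf Proof.} Set $p_i=m$ for $i\leq2m$, $p_i=3$ for $i>3m$, and
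$$(p_{2m+1},\dots,p_{3m})=(m,m,m,\ m-3,m-3,m-3,\ \dots,\ 3,3,3).$$
As the $p_i$ do not increase, the monomials $x^ay^bz^c$ with $c\geq p_{b+c}$
span an ideal $J$. It is generated by monomials in $y$ and $z$, and it agrees
with $(z^m)$ in degrees at most $2m$. Apply Lemma 3 with $d=m$ and $e=3m$.
First,
$$h_{2m}=\dim_k(R/(z^m))_{2m}+\dim_kR_m=\dim_kR_{2m}=t,$$
so $I$ is zero in degrees at most $2m$. Next, let $2m<i\leq3m$. The difference
$\dim_k(R/J)_i-\dim_k(R/J)_{i-1}$ counts the monomials $y^{i-c}z^c$ outside
$J$, and so equals $p_i$. Hence $h_i-h_{i-1}=p_i-(3m-i+2)$. For
$i=2m+1,\dots,3m$, these differences are
$$(m,m,m,\dots,3,3,3)-(m+1,m,m-1,\dots,4,3,2)=(-1,0,1,\dots,-1,0,1),$$
as required.\qed

\medskip
We also recover [Za], Corollary 4. Recall that $A$ has the {\it Weak Lefschetz
Property} ({\it WLP}) if, for some linear form $L$, all the maps
$\cdot L:A_i\to A_{i+1}$ have maximal rank.

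\head{Corollary 6.} {\it The level algebra $A$ of Example 4 fails the WLP.}

\medskip
{\bf Proof.} If $\cdot L:A_6\to A_7$ had maximal rank, it would be onto. Then
$A/LA$ would vanish in degree 7, hence in degree 9. This means $LA_8=A_9$, which
is impossible since $27<28$.\qed

\head{Remark 7.} i). In the language of inverse systems, Lemma 3 adds the form
$$\int_{[0,1]^3}(uy_1+vy_2+wy_3)^e\,du\,dv\,dw$$
to the monomials of degree $e$ in the inverse system of $J$. Its conclusion is
the one that Iarrobino's theorem gives, in the same degrees, for a generic form.
What allows an explicit form and a direct proof is the hypothesis $z^d\in J$,
which puts a multiple of each test form $g$ inside $J_i$.

ii). The vector $H$ is level over every field. In Example 4, replace $\int$ by
the linear map $\lambda:R_9\to k$ that is 1 on the four monomials
$$z^3\cdot x^6,\qquad z^3\cdot y^6,\qquad z^3\cdot z^6,\qquad z^3\cdot x^2y^2z^2$$
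and 0 on all other monomials. Only the rank computation needs to be redone.
Each cubic monomial divides exactly one of $x^6$, $y^6$, $z^6$, $x^2y^2z^2$, so
the symmetric pairing $(q,q')\mapsto\lambda(z^3qq')$ on $R_3$ is given by a
permutation matrix. Thus, if $6\leq i\leq9$ and $0\neq g\in R_{9-i}$, there is a
cubic $q$ with $\lambda(z^3q\cdot z^{i-6}g)\neq0$, and we may take
$f=z^{i-3}q\in J_i$.

\medskip
All the algebras constructed here have type at least 28, whereas Weiss reaches
type 5 through a much longer analysis of matrices of generic coefficients. This
suggests:

\head{Question 8.} Can a positivity argument like that of Lemma 3 also give
non-unimodal codimension 3 level $h$-vectors of type at most 5?

\bigskip\bigskip
\noindent{\Large\bf References}

\bigskip
\begingroup
\small\parindent=0pt\parskip=3pt

[Bl] G. Blekherman: {\it Positive Gorenstein ideals}, arXiv:1203.3775.

[BMMNZ] M. Boij, J. Migliore, R. Mir\'o-Roig, U. Nagel and F. Zanello: {\it On
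the shape of a pure $O$-sequence}, Mem. Amer. Math. Soc. 218 (2012), No. 1024.

[BZ] M. Boij and F. Zanello: {\it Level algebras with bad properties}, Proc.
Amer. Math. Soc. 135 (2007), 2713--2722; arXiv:math/0512198.

[Bo] B. Boyle: {\it On the unimodality of pure $O$-sequences}, Ph.D. Thesis,
University of Notre Dame (2012).

[GHMS] A.V. Geramita, T. Harima, J. Migliore and Y.S. Shin: {\it The Hilbert
function of a level algebra}, Mem. Amer. Math. Soc. 186 (2007), No. 872.

[Ia] A. Iarrobino: {\it Compressed algebras: Artin algebras having given socle
degrees and maximal length}, Trans. Amer. Math. Soc. 285 (1984), 337--378.

[Mi] J. Migliore: {\it The geometry of the Weak Lefschetz Property and level
sets of points}, Canad. J. Math. 60 (2008), 391--411; arXiv:math/0508067.

[MNZ] J. Migliore, U. Nagel and F. Zanello: {\it Pure $O$-sequences: known
results, applications, and open problems}, in: Commutative Algebra (I. Peeva,
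Ed.), Springer (2013); arXiv:1204.5247.

[Re] B. Reznick: {\it Sums of even powers of real linear forms}, Mem. Amer.
Math. Soc. 96 (1992), No. 463.

[St] R. Stanley: {\it Hilbert functions of graded algebras}, Adv. Math. 28
(1978), 57--83.

[We] A.J. Weiss: {\it Some new non-unimodal level algebras}, Ph.D. Thesis, Tufts
University (2007); arXiv:0708.3354.

[Za] F. Zanello: {\it A non-unimodal codimension 3 level $h$-vector}, J. Algebra
305 (2006), 949--956; arXiv:math/0505678.

\endgroup

\end{document}
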